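\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\mascB}{\mathscr B}
\newcommand{\mascF}{\mathscr F}
\newcommand{\mascI}{\mathscr I}
\newcommand{\mascN}{\mathscr N}
\newcommand{\mascP}{\mathscr P}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Minimality by Poisson summation]{Minimality of quasi-Banach modulation spaces by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Modulation spaces, minimality, Poisson summation, singular values, nuclear operators}
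\subjclass[2020]{42B35, 46A16, 47B10, 35S05}

\begin{document}

\begin{abstract}
We give a short proof of Toft's theorem that $M^p_{(\omega)}$, $0<p\le 1$, is minimal among time-frequency shift invariant $p$-Banach spaces. It consists of a sampling inequality, Poisson's formula and a geometric series. No frame theory is used, and the Gabor frame hypothesis of the theorem is removed.

Toft's Schatten-von Neumann and nuclearity theorems for operators from $M^\infty$ to $M^p$ follow directly, the former for a larger set of exponents.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

Suppose that the time-frequency shifts
$$
U_Xf=e^{i\scal \cdo \xi}f(\cdo -x),\qquad X=(x,\xi)\in \rr{2d},
$$
are uniformly bounded on a Banach space of distributions, and that this space contains one non-zero element of $M^1(\rr d)$. Then it contains all of $M^1(\rr d)$. This is Feichtinger's minimality property \cite{Fe1}; see also \cite{Bon} and \cite[Section 12.1]{Gc}. (The notation is explained in Section \ref{sec1}.)

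Toft \cite{To} proved the following version for $p\in(0,1]$. Let $\omega$ be a $v$-moderate weight, and let $\mascB$ be a $p$-Banach space, continuously embedded in $\Sigma_1'(\rr d)$ and invariant under all $U_X$, with
\begin{equation}\label{Eq:Inv}
\nm{U_Xf}{\mascB}\lesssim \omega(X)\nm f{\mascB}.
\end{equation}
Assume that $\mascB$ contains a \emph{Gabor atom of order $p$}, that is, a non-zero $\psi\in M^p_{(v)}(\rr d)$ which generates a Gabor frame with a dual window in $M^p_{(v)}(\rr d)$. Then $M^p_{(\omega)}(\rr d)$ is continuously embedded in $\mascB$.

The proof in \cite{To} identifies $M^p_{(\omega)}$ with an auxiliary space of non-uniform expansions. The hard inclusion comes from the Gabor frame theorem for quasi-Banach modulation spaces, \cite[Theorem 3.7]{ToG}, which extends the work of Galperin and Samarah \cite{GaSa}. One can bypass the auxiliary space by inserting a frame expansion directly in the $p$-triangle inequality, but the work then lies in the frame theorem. That theorem rests on convolution estimates for Wiener amalgam spaces, on a change to windows in $M^p_{(v)}$, and on the Gabor theory for $p\ge 1$. Another route is the quasi-Banach coorbit theory of Rauhut \cite{Ra}, simplified by van Velthoven and Voigtlaender \cite{VV}. It also starts from convolution relations for amalgam spaces, and in \cite{VV} it continues with a functional calculus for convolution-dominated operators.

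In Section \ref{sec2} we prove Toft's theorem without these tools, and for every non-zero $\psi\in\mascB\cap M^p_{(v)}$ (Theorem \ref{Thm:Min}). With $V$ denoting the short-time Fourier transform, Poisson's formula gives
\begin{equation}\label{Eq:Idea}
\Big(\frac{2\pi}{N^2}\Big)^d\sum_{\lambda\in\frac{2\pi}N\zz{2d}}Vf(\lambda)\,U_\lambda\psi
=\sum_{\mu\in N\zz{2d}}V\psi(\mu)\,U_\mu f .
\end{equation}
The left-hand side is built from shifts of $\psi$, so it lies in $\mascB$. If $V\psi(0)=1$, the right-hand side is $f$ plus shifts of $f$ whose coefficients come from the tail of a weighted $\ell^p$ sequence. It is therefore close to $f$ for large $N$, and a geometric series removes the error. Both sides are sums, so the $p$-triangle inequality applies term by term. This is why the failure of Young's inequality for $p<1$ causes no trouble. Besides Poisson's formula, we take from the literature only Moyal's identity and the basic growth and decay bounds for $Vf$.

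The ingredients are classical. Formula \eqref{Eq:Idea} is Janssen's representation \cite{Ja}, see also \cite{Ri,DLL}, and our computation follows \cite{FL}. Inverting it through its central term is a familiar device in $L^2$ and other Banach spaces, see e.g.\ \cite{GaMo}. The sampling inequality, Lemma \ref{Lem:Samp}, is known \cite{GaSa,ToG,TPT}. We prove it by the absorption argument used for Peetre's maximal function \cite{Pe,ST}. Expansions like those of Proposition \ref{Prop:Exp} go back to \cite{Fe2} for $p\ge1$, and to \cite{GaSa,Ra} for $p<1$. Our contribution is the observation that these few elementary steps already give the whole theorem, for all moderate weights.

In Sections \ref{sec3} and \ref{sec4} we deduce the Schatten-von Neumann and nuclearity theorems of \cite{To}. As in \cite{GH}, we expand the kernel or symbol in shifts of one function, here the kernel or symbol of a rank-one operator. No matrix classes are needed, nor any reduction to a special quantization or to equal dimensions. An operator with kernel or symbol in $M^r$ turns out to be a Schatten-$q$ operator from $M^\infty$ to $M^p$ when
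\begin{equation}\label{Eq:pqr}
\frac1r\ge\max\Big(1,\frac1p\Big)+\frac1q .
\end{equation}
The condition in \cite{To} has the further term $\max(\frac1q-1,0)$ on the right-hand side.

\section{Preliminaries}\label{sec1}

For $p\in(0,1]$, a \emph{$p$-Banach space} is a complete quasi-normed space $\mascB$ in which
$$
\nm{f+g}{\mascB}^p\le\nm f{\mascB}^p+\nm g{\mascB}^p .
$$
In such a space, $\sum f_n$ converges unconditionally if $\sum\nm{f_n}{\mascB}^p<\infty$. We write $A\lesssim B$ if $A\le CB$ for some constant $C$.

\subsection{The space $\Sigma_1$ and the short-time Fourier transform}

The Fr\'echet space $\Sigma_1(\rr d)$ consists of the smooth functions $f$ with
$$
\sup_{x,\alpha,\beta}\frac{|x^\beta\partial^\alpha f(x)|}{h^{|\alpha|+|\beta|}\alpha!\,\beta!}<\infty
\qquad\text{for every } h>0.
$$
These spaces are stable under time-frequency shifts, tensor products, linear changes of variables and partial Fourier transforms. We give the dual $\Sigma_1'(\rr d)$ its weak$^*$ topology, and let $(\cdo,\cdo)$ be the extension of the $L^2$ product to $\Sigma_1'\times\Sigma_1$.

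For $X=(x,\xi)$ and $Y=(y,\eta)$, put $[X,Y]=\scal y\xi-\scal x\eta$. Then
\begin{equation}\label{Eq:Comm}
U_XU_Y=e^{-i\scal x\eta}U_{X+Y}=e^{i[X,Y]}U_YU_X .
\end{equation}
Fix any $\phi\in\Sigma_1(\rr d)$ with $\nm\phi{L^2}=1$, and let
$$
Vf(X)=(f,U_X\phi),\qquad f\in\Sigma_1'(\rr d).
$$
By \eqref{Eq:Comm} we have $|V(U_Xf)(Y)|=|Vf(Y-X)|$.

We use two standard facts (see \cite[Section 3.2]{Gc} and \cite{GZ,ToB}). First, $Vf$ is continuous and $|Vf(X)|\lesssim e^{R|X|}$ for some $R=R(f)$. If $f\in\Sigma_1$, then $|Vf(X)|\lesssim e^{-R|X|}$ for every $R$. Secondly, Moyal's identity
\begin{equation}\label{Eq:Moyal}
\int_{\rr{2d}}(f,U_Xg)(U_X\psi,h)\,dX=(2\pi)^d(f,h)(\psi,g)
\end{equation}
holds for $f\in\Sigma_1'$ and $g,\psi,h\in\Sigma_1$. For $g=\psi=\phi$ it is the inversion formula
\begin{equation}\label{Eq:Inversion}
f=(2\pi)^{-d}\int_{\rr{2d}}Vf(X)\,U_X\phi\,dX\qquad\text{in }\Sigma_1'.
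\end{equation}
In particular $V$ is injective.

\subsection{Weights and modulation spaces}

A positive measurable function $\omega$ is \emph{$v$-moderate} if $\omega(X+Y)\lesssim\omega(X)v(Y)$. The class $\mascP_E$ of moderate weights consists of those $\omega$ for which one can take $v(Y)=e^{R|Y|}$ with some $R$ (cf.\ \cite{GcW}).

For $p\in(0,\infty]$ and $\omega\in\mascP_E(\rr{2d})$, the modulation space $M^p_{(\omega)}(\rr d)$ is the set of $f\in\Sigma_1'(\rr d)$ for which
$$
\nm f{M^p_{(\omega)}}=\nm{Vf\cdot\omega}{L^p}
$$
is finite. It contains $\Sigma_1(\rr d)$, and for $p\ge1$ it is a Banach space. If $\omega$ is $v$-moderate with $v\in\mascP_E(\rr{2d})$, a change of variables gives
\begin{equation}\label{Eq:Shift}
\nm{U_Xf}{M^p_{(\omega)}}\lesssim v(X)\nm f{M^p_{(\omega)}},
\qquad
\nm{U_X\psi}{M^p_{(\omega)}}\lesssim\omega(X)\nm\psi{M^p_{(v)}}.
\end{equation}
We shall not assume any properties of $M^p_{(\omega)}$ for $p<1$, not even its independence of $\phi$.

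\subsection{Pseudo-differential operators}

Let $A$ be a real $d\times d$ matrix and $a\in\Sigma_1'(\rr{2d})$. Then $\op_A(a)$ is the operator with kernel
$$
(2\pi)^{-d/2}(\mascF_2^{-1}a)(x-A(x-y),x-y),
$$
where $\mascF_2$ is the unitary Fourier transform in the second variable. The map from symbols to kernels is a homeomorphism of $\Sigma_1'(\rr{2d})$. For $f_1,f_2\in\Sigma_1(\rr d)$, the operator $f\mapsto(f,f_1)f_2$ has the symbol
\begin{equation}\label{Eq:Wig}
(z,\zeta)\mapsto\int_{\rr d}f_2(z+At)\,\overline{f_1(z-(I-A)t)}\,e^{-i\scal t\zeta}\,dt ,
\end{equation}
which belongs to $\Sigma_1(\rr{2d})$.

\subsection{Schatten-von Neumann and nuclear operators}

Let $T$ be a bounded operator from a Banach space $\mascB_1$ to a quasi-Banach space $\mascB_2$. Its singular value $\sigma_k(T)$, $k\ge1$, is its distance in operator norm to the operators of rank less than $k$. The class $\mascI_q(\mascB_1,\mascB_2)$ is defined by finiteness of $\nm T{\mascI_q}=\nm{\{\sigma_k(T)\}}{\ell^q}$.

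For $r\in(0,1]$, the class $\mascN_r(\mascB_1,\mascB_2)$ of $r$-nuclear operators consists of the operator norm convergent sums
\begin{equation}\label{Eq:Nucl}
T=\sum_{n=1}^\infty e_n\otimes\ep_n,\qquad e_n\in\mascB_2,\quad\ep_n\in\mascB_1',
\end{equation}
for which the numbers $t_n=\nm{e_n}{\mascB_2}\nm{\ep_n}{\mascB_1'}$ form a sequence in $\ell^r$. The infimum of $\nm t{\ell^r}$ over such representations is $\nm T{\mascN_r}$.

\section{Expansion and minimality properties of $M^p_{(\omega)}$, when $p\in(0,1]$}\label{sec2}

Throughout this section $p\in(0,1]$, and $\omega,v\in\mascP_E(\rr{2d})$ are such that $\omega$ is $v$-moderate. Minimality will be read off from the following expansion.

\begin{prop}\label{Prop:Exp}
Let $\psi\in M^p_{(v)}(\rr d)\setminus0$. There is a translate $\Lambda$ of a lattice in $\rr{2d}$ such that every $f\in M^p_{(\omega)}(\rr d)$ can be written as
\begin{equation}\label{Eq:Exp}
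f=\sum_{\lambda\in\Lambda}c_\lambda U_\lambda\psi,
\qquad
\sum_{\lambda\in\Lambda}|c_\lambda\,\omega(\lambda)|^p\lesssim\nm f{M^p_{(\omega)}}^p,
\end{equation}
with unconditional convergence in $M^p_{(\omega)}$ and in $\Sigma_1'$.
\end{prop}

The proof uses two lemmas. The first is the sampling inequality.

\begin{lemma}\label{Lem:Samp}
Let $\delta,\rho>0$, $f\in M^p_{(\omega)}(\rr d)$ and $F=|Vf|\,\omega$. Then
$$
\sum_{\lambda\in\delta\zz{2d}}\ \sup_{|X|\le\rho}F(\lambda+X)^p\le C\nm f{M^p_{(\omega)}}^p,
$$
with $C$ independent of $f$. In particular $F$ is bounded and integrable.
\end{lemma}

\begin{proof}
By \eqref{Eq:Inversion}, $|Vf|\le|Vf|*|V\phi|$. Since $V\phi$ decays faster than any exponential, it follows that $F\le C_R\,F*e^{-R|\cdo|}$ for every $R>0$, with $C_R$ independent of $f$. Fix $X$ and put $G(Y)=F(Y)e^{-R|X-Y|}$. The triangle inequality in $\rr{2d}$ gives
$$
\sup G\le C_R\int G\,dY\le C_R(\sup G)^{1-p}\int G^p\,dY .
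$$
If $G$ is bounded, we may cancel $(\sup G)^{1-p}$ and obtain
\begin{equation}\label{Eq:Point}
F(X)^p\le C_R\int F(Y)^pe^{-pR|X-Y|}\,dY .
\end{equation}
As $F$ grows at most exponentially, there is an $R$ for which $G$ is bounded for every $X$. Then \eqref{Eq:Point} shows that $F$ is bounded, and so \eqref{Eq:Point} also holds with $R=1$. The lemma follows by summing, because $\sum_\lambda\sup_{|X|\le\rho}e^{-p|\lambda+X-Y|}$ is bounded in $Y$.
\end{proof}

By the lemma and \eqref{Eq:Inversion}, $|(f,h)|\le C_h\nm f{M^p_{(\omega)}}$ for $h\in\Sigma_1$. Hence, if $\sum\nm{f_n}{M^p_{(\omega)}}^p<\infty$, then $\sum f_n$ converges in $\Sigma_1'$. The transform $V$ can be applied term by term, and the $p$-triangle inequality for the tails gives convergence in $M^p_{(\omega)}$. Thus $M^p_{(\omega)}$ is a $p$-Banach space, continuously embedded in $\Sigma_1'$.

The second lemma is Janssen's representation.

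\begin{lemma}\label{Lem:Jan}
Let $f\in M^p_{(\omega)}(\rr d)$, $\psi\in M^p_{(v)}(\rr d)$, $N\in\mathbf Z_+$, $\delta=2\pi/N$ and $\kappa=(2\pi)^{-d}\delta^{2d}$. Then
\begin{equation}\label{Eq:Jan}
\kappa\sum_{\lambda\in\delta\zz{2d}}Vf(\lambda)\,U_\lambda\psi=\sum_{\mu\in N\zz{2d}}V\psi(\mu)\,U_\mu f,
\end{equation}
and both series converge in $M^p_{(\omega)}$.
\end{lemma}

\begin{proof}
Convergence follows from \eqref{Eq:Shift} and Lemma \ref{Lem:Samp}, applied to $f$ with the weight $\omega$ and to $\psi$ with the weight $v$. Since $V$ is injective, it suffices to test \eqref{Eq:Jan} against $h=U_Z\phi$ for a fixed $Z$. Put
$$
H(X)=(f,U_X\phi)(U_X\psi,h).
$$
As $Vf\cdot\omega$ is bounded, $|H(X)|\lesssim|V\psi(Z-X)|\,v(Z-X)$. By Lemma \ref{Lem:Samp}, $H$ is integrable, and $P=\sum_{\lambda\in\delta\zz{2d}}H(\cdo+\lambda)$ converges locally uniformly to a continuous periodic function.

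By \eqref{Eq:Comm} and Moyal's identity,
\begin{equation}\label{Eq:FT}
\begin{aligned}
\int H(X)e^{-i[X,\mu]}\,dX&=\int(U_\mu f,U_XU_\mu\phi)(U_X\psi,h)\,dX\\
&=(2\pi)^d\,V\psi(\mu)\,(U_\mu f,h).
\end{aligned}
\end{equation}
To justify \eqref{Eq:Moyal} for our $\psi$, write $\psi$ as the superposition \eqref{Eq:Inversion} of the functions $U_Y\phi\in\Sigma_1$, and integrate first in $X$. Fubini's theorem applies, since the modulus of the integrand is
$$
|Vf(X)\,V\psi(Y)\,V\phi(Z-X-Y)|\lesssim(|V\psi|\,v)(Y)\,(|V\phi|\,v)(Z-X-Y).
$$

The functions $e^{i[X,\mu]}$, $\mu\in N\zz{2d}$, are the characters of $\rr{2d}/\delta\zz{2d}$. By \eqref{Eq:FT}, the Fourier coefficients of $\kappa P$ are $V\psi(\mu)(U_\mu f,h)$. They are $O(|V\psi(\mu)|v(\mu))$, hence absolutely summable. Their sum is therefore $\kappa P(0)$, and this is \eqref{Eq:Jan} tested against $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Exp}]
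Choose $X_0$ with $V\psi(X_0)\ne0$. After replacing $\psi$ by a multiple of $U_{-X_0}\psi$, we may assume that $V\psi(0)=1$. This only translates $\Lambda$ and changes the constant in \eqref{Eq:Exp}.

Let $Sf$ be the common value of the two sides of \eqref{Eq:Jan}. The term $\mu=0$ on the right is $f$, so \eqref{Eq:Shift} gives
$$
\nm{f-Sf}{M^p_{(\omega)}}^p\le C\nm f{M^p_{(\omega)}}^p\sum_{\mu\in\zz{2d},\ |\mu|\ge N}|V\psi(\mu)\,v(\mu)|^p,
$$
with $C$ independent of $f$ and $N$. By Lemma \ref{Lem:Samp} the last sum is the tail of a convergent series. Fix $N$ such that it is at most $1/(2C)$. Then $g=\sum_{n\ge0}(I-S)^nf$ satisfies
$$
Sg=f\qquad\text{and}\qquad\nm g{M^p_{(\omega)}}^p\le2\nm f{M^p_{(\omega)}}^p .
$$
Now use the left-hand side of \eqref{Eq:Jan} for $Sg$. With Lemma \ref{Lem:Samp}, this gives \eqref{Eq:Exp} for $\Lambda=\delta\zz{2d}$ and $c_\lambda=\kappa Vg(\lambda)$.
\end{proof}

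We can now state and prove the minimality theorem.

\begin{thm}\label{Thm:Min}
Let $p\in(0,1]$, and let $\omega,v\in\mascP_E(\rr{2d})$ be such that $\omega$ is $v$-moderate. Let $\mascB$ be a $p$-Banach space which is continuously embedded in $\Sigma_1'(\rr d)$. Assume that for some $\psi\in M^p_{(v)}(\rr d)\setminus0$,
\begin{equation}\label{Eq:Orbit}
U_X\psi\in\mascB\quad\text{and}\quad\nm{U_X\psi}{\mascB}\lesssim\omega(X),\qquad X\in\rr{2d}.
\end{equation}
Then $M^p_{(\omega)}(\rr d)$ is continuously embedded in $\mascB$.
\end{thm}

A Gabor atom of order $p$ is by definition a non-zero element of $M^p_{(v)}$. If it lies in $\mascB$, then \eqref{Eq:Inv} gives \eqref{Eq:Orbit}. Theorem \ref{Thm:Min} therefore contains the minimality theorem of \cite{To}.

\begin{proof}
Expand $f\in M^p_{(\omega)}$ as in \eqref{Eq:Exp}. Then
$$
\sum_\lambda\nm{c_\lambda U_\lambda\psi}{\mascB}^p\lesssim\sum_\lambda|c_\lambda\,\omega(\lambda)|^p\lesssim\nm f{M^p_{(\omega)}}^p .
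$$
Hence the series converges in $\mascB$. Its sum there is $f$, since it converges to $f$ in $\Sigma_1'$. The $p$-triangle inequality gives $\nm f{\mascB}\lesssim\nm f{M^p_{(\omega)}}$.
\end{proof}

\begin{rem}
By \eqref{Eq:Shift}, $M^p_{(\omega)}$ itself satisfies the hypotheses of Theorem \ref{Thm:Min}, so it is the smallest such space. The space defined with any other window in $\Sigma_1$ satisfies them too, with $\psi=\phi$. By symmetry, $M^p_{(\omega)}$ is independent of the window.
\end{rem}

\section{Schatten-von Neumann properties of operators with kernels or symbols in $M^r_{(\omega)}$}\label{sec3}

Let $r\in(0,1]$, $\omega_j\in\mascP_E(\rr{2d_j})$ for $j=1,2$, and $\omega\in\mascP_E(\rr{2d_2+2d_1})$. Let $u\in M^r_{(\omega)}(\rr{d_2+d_1})$, and write $X=(x,\xi)\in\rr{2d_2}$ and $Y=(y,\eta)\in\rr{2d_1}$. We treat two cases together.
\begin{itemize}
\item[(K)] $T$ is the operator with kernel $u$, and $L(X,Y)=(x,y,\xi,-\eta)$.
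\item[(S)] $d_1=d_2$, $T=\op_A(u)$, and
$$
L(X,Y)=(x+A(y-x),\ \eta+A^*(\xi-\eta),\ \xi-\eta,\ y-x).
$$
\end{itemize}
In both cases $L$ is a linear bijection. As in \cite{To}, we assume that
\begin{equation}\label{Eq:Weights}
\frac{\omega_2(X)}{\omega_1(Y)}\lesssim\omega(L(X,Y)).
\end{equation}

\begin{thm}\label{Thm:Schatten}
Assume {\rm(K)} or {\rm(S)}, and \eqref{Eq:Weights}. If $p,q\in(0,\infty]$ satisfy \eqref{Eq:pqr}, then $T$ extends to an element of
$$
\mascI_q\big(M^\infty_{(\omega_1)}(\rr{d_1}),M^p_{(\omega_2)}(\rr{d_2})\big),
$$
and $\nm T{\mascI_q}\lesssim\nm u{M^r_{(\omega)}}$.
\end{thm}

The theorem is a consequence of the next two statements.

\begin{prop}\label{Prop:Rank}
Assume {\rm(K)} or {\rm(S)}, and \eqref{Eq:Weights}, and let $p\in[r,\infty]$. Then $T$ extends to an operator from $M^\infty_{(\omega_1)}$ to $M^p_{(\omega_2)}$ of the form \eqref{Eq:Nucl}, with $\nm t{\ell^r}\lesssim\nm u{M^r_{(\omega)}}$.
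\end{prop}

\begin{proof}
Let $\phi_j$ be the window on $\rr{d_j}$. Let $u_{X,Y}$ be the kernel in case (K), and the symbol in case (S), of the operator
$$
f\mapsto(f,U_Y\phi_1)\,U_X\phi_2 .
$$
Then $\psi=u_{0,0}$ belongs to $\Sigma_1\setminus0$, and $u_{X,Y}$ is a unimodular multiple of $U_{L(X,Y)}\psi$. In case (K) this is clear from $u_{X,Y}=U_X\phi_2\otimes\overline{U_Y\phi_1}$. In case (S), put $z_0=x+A(y-x)$ and $\zeta_0=\eta+A^*(\xi-\eta)$. Replacing $t$ by $t+x-y$ in \eqref{Eq:Wig} gives
$$
u_{X,Y}(z,\zeta)=e^{i\scal z{\xi-\eta}+i\scal{\zeta-\zeta_0}{y-x}}\,\psi(z-z_0,\zeta-\zeta_0),
$$
as required.

By Proposition \ref{Prop:Exp} and \eqref{Eq:Weights}, we have $u=\sum c_nu_{X_n,Y_n}$ in $\Sigma_1'$, where
$$
\sum_n\Big|c_n\frac{\omega_2(X_n)}{\omega_1(Y_n)}\Big|^r\lesssim\nm u{M^r_{(\omega)}}^r .
$$
Put $e_n=c_nU_{X_n}\phi_2$ and $\ep_n(f)=(f,U_{Y_n}\phi_1)$. Then $Tf=\sum\ep_n(f)e_n$ in $\Sigma_1'$ for $f\in\Sigma_1$. By \eqref{Eq:Shift} and the continuity of short-time Fourier transforms,
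$$
\nm{e_n}{M^p_{(\omega_2)}}\lesssim|c_n|\,\omega_2(X_n),
\qquad
\nm{\ep_n}{(M^\infty_{(\omega_1)})'}\lesssim1/\omega_1(Y_n).
$$
This is the bound for $\nm t{\ell^r}$. The series converges in operator norm, since $M^p_{(\omega_2)}$ is a $\min(1,p)$-Banach space and $r\le\min(1,p)$.
\end{proof}

\begin{rem}
Although $\Sigma_1$ is not norm dense in $M^\infty_{(\omega_1)}$, this extension is canonical. By dominated convergence, $Tf_k\to Tf$ whenever $f_k$ is bounded in $M^\infty_{(\omega_1)}$ and tends to $f$ in $\Sigma_1'$. Every $f\in M^\infty_{(\omega_1)}$ is such a limit of elements of $\Sigma_1$, as one sees by restricting the integral in \eqref{Eq:Inversion} to $|X|\le k$.
\end{rem}

The following lemma is a form of Stechkin's inequality from nonlinear approximation (cf.\ \cite{De}).

\begin{lemma}\label{Lem:Stech}
Let $\mascB_2$ be an $s$-Banach space, let $q\in(0,\infty]$, and let $\frac1r\ge\frac1s+\frac1q$. If $T$ is given by \eqref{Eq:Nucl} with $t\in\ell^r$, then $\nm T{\mascI_q}\lesssim\nm t{\ell^r}$.
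\end{lemma}

\begin{proof}
We may assume that $\frac1r=\frac1s+\frac1q$ and that $t_n$ is non-increasing. Truncating the series gives $\sigma_k(T)^s\le\sum_{n\ge k}t_n^s$, which settles the case $q=\infty$. For $q<\infty$ we group the terms dyadically and use $r\le q$ and $r\le s$:
\begin{align*}
\nm T{\mascI_q}^r
&\le\sum_{k\ge0}2^{kr/q}\sigma_{2^k}(T)^r
\le\sum_{k\ge0}2^{kr/q}\sum_{j\ge k}2^{jr/s}t_{2^j}^r\\
&\lesssim\sum_{j\ge0}2^jt_{2^j}^r\le2\sum_{n\ge1}t_n^r .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Schatten}]
Condition \eqref{Eq:pqr} implies $r\le p$. Apply Proposition \ref{Prop:Rank}, and then Lemma \ref{Lem:Stech} with $s=\min(1,p)$.
\end{proof}

\section{Nuclearity of operators with kernels or symbols in $M^r_{(\omega)}$}\label{sec4}

We keep the notation of Section \ref{sec3}. The nuclearity theorems of \cite{To}, for kernels and for symbols, are the two cases of the following result.

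\begin{thm}\label{Thm:Nuclear}
Let $r\in(0,1]$. Assume {\rm(K)} or {\rm(S)}, and \eqref{Eq:Weights}. Then $T$ extends to an element of
$$
\mascN_r\big(M^\infty_{(\omega_1)}(\rr{d_1}),M^r_{(\omega_2)}(\rr{d_2})\big),
$$
and $\nm T{\mascN_r}\lesssim\nm u{M^r_{(\omega)}}$.
\end{thm}

\begin{proof}
This is Proposition \ref{Prop:Rank} with $p=r$.
\end{proof}

\end{document}
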